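\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\d{\delta}
\def\p{\partial}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\st{\mathrm{s}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}

\title[The monokinetic limit past singularities]{The monokinetic limit for the Euler alignment system past the formation of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pressureless Euler alignment system is derived from its kinetic counterpart by adding a local alignment force of strength $1/\e$ that acts at a resolution $\d$. The known derivations stop at the first singularity of the macroscopic solution. We prove that on the line the limit holds for all time, through the formation and collision of point masses, and that it selects the sticky particle solution. The result allows arbitrary compactly supported measures as data, and it applies to the Cucker-Smale model, the Motsch-Tadmor model, and the $\st$-model with adaptive strength. For every log-concave mollifier we find all the admissible scalings: the limit holds for all data if and only if $\e\ll\d\ll\sqrt\e$. In the range $\d=o(\e)$ used in earlier work, agents can pass through each other and the limit need not be monokinetic.
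\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alignment dynamics is studied at three levels of description: as a system of agents, as a kinetic equation, and as a fluid. The fluid description is the most economical one, but its solutions need not stay smooth. For the Cucker-Smale protocol \cite{CS} in one dimension, regularity is lost whenever the datum violates the threshold condition of Carrillo, Choi, Tadmor, and Tan \cite{CCTT}. After that the flock can carry point masses, and weak solutions are not unique. The kinetic equation, on the other hand, remains well-posed. This raises a basic question: does the kinetic description select a macroscopic solution after the singularity, and if so, which one?

In this paper we (1) prove the monokinetic limit on the line globally in time; (2) identify the limit and give a rate of convergence; and (3) show that our range of scalings cannot be enlarged. We first recall the models.

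\subsection{The $\st$-model and strong local alignment}
We consider the system
\begin{equation}\label{kin}
\begin{cases}
\p_t f+v\p_x f=\p_v\big(\st(v-[u]_\rho)f\big)+\dfrac1\e\,\p_v\big((v-u_\d)f\big),\\[1mm]
\p_t\st+\vartheta\,\p_x(\st[u]_\rho)=0,
\end{cases}
\qquad x,v\in\R .
\end{equation}
Here $\rho$ and $\rho u$ are the density and momentum of $f$, the function $\st\ge0$ is the communication strength, and
\[
[u]_\rho(x)=\int\Phi_\rho(x,y)u(y)\dd\rho(y)
\]
is an averaging protocol. The choice $\vartheta=1$ is the $\st$-model of Shvydkoy \cite{S-EA}. With the Favre averaging $\Phi_\rho(x,y)=\phi(x-y)/(\rho*\phi)(x)$ and $\st_0=\rho_0*\phi$, it reduces to the Cucker-Smale model. The choice $\vartheta=0$ freezes the strength. With the Favre averaging and $\st_0=1$, it is the Motsch-Tadmor model \cite{MT}.

The last term in the kinetic equation is the strong local alignment. As in \cite{S-EA,ST}, it is based on the mollified velocity
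\[
u_\d=\Big(\frac{(u\rho)*\psi_\d}{\rho*\psi_\d}\Big)*\psi_\d,\qquad \psi_\d(x)=\d^{-1}\psi(x/\d).
\]
As $\e,\d\to0$, one expects $f$ to approach the monokinetic distribution $\rho\otimes\d_{v=u}$, where
\begin{equation}\label{macro}
\begin{cases}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)=\rho\,\st([u]_\rho-u),\\
\p_t\st+\vartheta\,\p_x(\st[u]_\rho)=0 .
\end{cases}
\end{equation}

Limits of this type were obtained by Kang and Vasseur \cite{KV} and by Figalli and Kang \cite{FK} for $\d=0$; see also \cite{CCJ,BT}, and \cite{ShT} for recent work on the isothermal regime. Shvydkoy \cite{S-EA} treated general protocols, and Shvydkoy and Teolis \cite{ST} treated the $\st$-model on the torus. The error in \cite{ST} is of order $\sqrt{\e+\d/\e}$, which requires $\d=o(\e)$. All of these arguments modulate the energy around a smooth solution of the limiting system, so they end when that solution does.

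\subsection{Macroscopic description past singularities}
The standard continuation of a pressureless flow in one dimension is the sticky particle dynamics \cite{BG}. For the Cucker-Smale protocol it was constructed by Leslie and Tan \cite{LT}; see also \cite{LT2}. We use the Lagrangian formulation of Natile and Savar\'e \cite{NS} and of Brenier, Gangbo, Savar\'e, and Westdickenberg \cite{BGSW}.

Let $\cK\subset L^2(0,1)$ be the cone of nondecreasing functions, and let $(\cdot,\cdot)$ be the inner product. Let $\rho_0$ be a compactly supported probability measure with quantile function $X_0\in\cK$, let $u_0\in L^\infty(\rho_0)$, and put $S_0(x)=\int_0^x\st_0$.

\begin{definition}\label{d:sol}
An \emph{entropy solution} is a triple $(X,Y,S)$ such that $X(t)\in\cK$, $X(0)=X_0$, $\dot X$ is bounded on finite time intervals, and for a.e.\ $t$
\begin{equation}\label{vi}
(\dot X-Y+S(X),\,X-W)\le0\qquad\text{for all }W\in\cK .
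\end{equation}
Here $\rho=X_\#\mathrm{d}m$, $\st=\p_xS$, $U(t,x)=(\Phi_\rho(x,X),\dot X)$, and
\begin{equation}\label{YS}
\dot Y=(1-\vartheta)(\st U)(X),\qquad \p_tS+\vartheta\,U\p_xS=0,
\end{equation}
with $Y(0)=u_0(X_0)+S_0(X_0)$ and $S(0)=S_0$.
\end{definition}

Between collisions $\dot X+S(X)=Y$. For $\vartheta=1$ this is the integrated form of the conservation law for $e=\p_xu+\st$; compare \cite{CCTT,HPZ}. For the Cucker-Smale model, \eqref{vi} is the gradient flow of Galtung \cite{G}, who showed that it yields the solution of \cite{LT}. The following supporting statement will be proved along the way.

\begin{theorem}\label{t:macro} (The limiting system)
There is a unique global entropy solution for every datum as above. For a.e.\ $t$ one has $\dot X=u(t,X)$, where $u$ satisfies the Oleinik condition
\begin{equation}\label{ol}
u(t,x')-u(t,x)\le(C_T+1/t)(x'-x)\qquad\text{for $\rho\otimes\rho$-a.e.\ }x<x',\quad t\le T.
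\end{equation}
The triple $(\rho,u,\st)$ solves \eqref{macro} in distributions, and it agrees with the classical solution for as long as the latter exists.
\end{theorem}

\subsection{The global monokinetic limit}
We assume that $\psi$ is smooth, positive, even and log-concave, with unit mass. The Gaussian is an example.

Let $(f^\e,\st^\e)$ solve \eqref{kin} with data $(f_0^\e,\st_0)$, where $f_0^\e$ is a probability measure supported in $[-R,R]^2$ and $R\ge1$. Denote its density and mean velocity by $\rho_0^\e$ and $u_0^\e$, and its velocity spread by
\[
\Theta^\e=\int|v-u_0^\e(x)|\dd f_0^\e .
\]
We assume that, for some $(\rho_0,u_0)$ with $|u_0|\le R$,
\begin{equation}\label{data}
\rho_0^\e\to\rho_0\ \text{weakly},\qquad
\limsup_{\e\to0}\int|u_0^\e-w|\dd\rho_0^\e\le\int|u_0-w|\dd\rho_0\quad\text{for all Lipschitz }w .
\end{equation}
This holds for an arbitrary fixed datum $f_0^\e=f_0$. By Jensen's inequality, it also holds whenever $f_0^\e\to\rho_0\otimes\d_{v=u_0}$ weakly.

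\begin{theorem}\label{t:main} (Global monokinetic limit)
Let $C_\psi=8\max\{1,\|\psi'\|_{L^1}\}$. Suppose that \eqref{data} holds and that
\begin{equation}\label{window}
\d\ge C_\psi R\,\e,\qquad \frac{\d^2}{\e}\to0,\qquad \frac\e\d\,\Theta^\e\to0 .
\end{equation}
Let $(\rho,u,\st)$ be the entropy solution with datum $(\rho_0,u_0,\st_0)$. Then for every $T>0$
\[
\sup_{t\le T}W_2(\rho^\e,\rho)\to0,\qquad \int_0^TW_2^2\big(f^\e,\rho\otimes\d_{v=u}\big)\dd t\to0,
\]
and $\st^\e\to\st$ in $C([0,T];C^k_{\mathrm{loc}})$ for every $k$. If $u_0$ is Lipschitz, then
\begin{equation}\label{rate}
\sup_{t\le T}W_2^2(\rho^\e,\rho)\le C\Big(\frac{\d}{\sqrt\e}+\frac\e\d\,\Theta^\e+\int|u_0^\e-u_0|\dd\rho_0^\e+W_2^2(\rho_0^\e,\rho_0)\Big),
\end{equation}
where $C$ depends on $T$, $R$, $\Lip u_0$, $\st_0$, $\Phi$ and $\psi$.
\end{theorem}

Empirical measures are admissible. The theorem therefore also passes directly from the agent-based system to \eqref{macro}, with no relation between $\e$ and the number of agents.

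Both restrictions on $\d$ are necessary. The examples have $\st_0=0$, so they apply to every protocol.

\begin{theorem}\label{t:sharp} (Failure outside the window)
Let $\st_0=0$ and $\e,\d\to0$.
\begin{enumerate}
\item[(i)] There is $c_\psi>0$ with the following property. If $\d\le c_\psi R\e$, then for a fixed datum consisting of two atoms with velocities $\pm R$, the densities $\rho^\e$ do not converge to the entropy solution.
\item[(ii)] If $\d/\e\to0$, then every compactly supported $f_0$ is the weak limit of monokinetic data $f_0^\e$ for which $f^\e$ converges to the free transport of $f_0$.
\item[(iii)] If $\d^2/\e\ge\nu_0>0$, then convergence fails for the monokinetic datum $\rho_0=\mathbf 1_{[0,1]}$, $u_0(x)=x$, whose solution never breaks down.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\d=\d(\e)\to0$. The solutions of \eqref{kin} converge to the entropy solution for every compactly supported $f_0$, every $\st_0$ and all times if and only if
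\[
\d/\e\to\infty\qquad\text{and}\qquad\d/\sqrt\e\to0 .
\]
\end{corollary}

Thus the range $\d=o(\e)$, which suffices before the singularity, is inadequate after it. An agent crosses a thin cluster in time of order $\d$, while it needs time of order $\e$ to align with the cluster. At the other end, $\d^2/\e$ acts as a viscosity. To our knowledge, Theorem~\ref{t:main} is the first derivation of \eqref{macro} from a kinetic equation with strong local alignment that is valid past singularities.

The closest results concern other approximations of pressureless gas dynamics without alignment. Boudin \cite{B} treated the vanishing viscosity limit, and Jabin and Rey \cite{JR} treated the inelastic Boltzmann equation. Both rely on the Oleinik condition. We do not have this condition pointwise for \eqref{kin}, because the local averaging does not preserve Lipschitz bounds near vacuum. What it does preserve is monotonicity. We use this to split the velocity into a Lipschitz function of the position, a nonincreasing part, and a remainder of size $\d/\sqrt\e$. The splitting gives \eqref{vi} up to an error of the same size.

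The restriction to one dimension is essential; see Remark~\ref{r:multi}. We do not know whether log-concavity can be dropped, and we do not claim that the rate \eqref{rate} is optimal.

\subsection{Outline}
Section~\ref{s:avg} collects the properties of the local averaging. In Section~\ref{s:order} we replace the kinetic solution by a flock whose agents never cross. In Section~\ref{s:vi} we derive the approximate variational inequality. Theorems~\ref{t:macro} and \ref{t:main} are proved in Section~\ref{s:limit}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}.

\subsection{Assumptions and Notation}
We take $\st_0\ge0$ smooth with bounded derivatives of all orders $k\ge0$. We assume that $\Phi_\rho\ge0$ and $\int\Phi_\rho(x,y)\dd\rho(y)=1$. We also assume the regularity conditions of \cite{ST} on bounded sets: for every bounded interval $I$, every $k$, and all $\rho,\rho'$ supported in $I$,
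\begin{equation}\label{reg}
\|\Phi_\rho\|_{C^k(I\times I)}\le C_{k,I},\qquad \|\Phi_\rho-\Phi_{\rho'}\|_{C^k(I\times I)}\le C_{k,I}W_1(\rho,\rho').
\end{equation}
The Favre averaging satisfies these conditions for every smooth $\phi>0$.

We write $W_p$ for the Wasserstein distances, $\|\cdot\|_p$ for norms on a probability space, and
\[
\nu=\d^2/\e .
\]
The constants in $\lesssim$ depend only on $T$, $R$, $\st_0$, $\Phi$ and $\psi$. In Sections~\ref{s:order}--\ref{s:limit} we assume that $\d\ge C_\psi R\e$ and that $\e$ and $\nu$ are small. Note that then $\e\le\sqrt\nu$.

\section{Properties of the local averaging}\label{s:avg}

Let $X$ be a bounded random variable, which represents the positions of the agents. For a bounded random variable $A$ we put
\[
\bar\rho(z)=\E\,\psi_\d(z-X),\qquad \E_zA=\frac{\E[A\,\psi_\d(z-X)]}{\bar\rho(z)},\qquad A^X_\d(x)=\int\psi_\d(x-z)\,\E_zA\dd z,
\]
and
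\[
K_XA=A_\d^X(X),\qquad L_X=\e^{-1}(K_X-\mathrm{Id}).
\]
If $f$ is the law of $(X,V)$, then $u_\d=V^X_\d$. The operator $K_X$ is symmetric, preserves positivity, and fixes constants. Hence it contracts every $L^p$. The Dirichlet form of $L_X$ is
\begin{equation}\label{dir}
\begin{split}
\cD(A,B)=-(L_XA,B)&=\frac1\e\int\bar\rho(z)\Cov_z(A,B)\dd z\\
&=\frac1{2\e}\,\E\big[\Gamma(X,X')(A-A')(B-B')\big].
\end{split}
\end{equation}
Here $\Cov_z$ is the covariance under $\E_z$, the primes denote an independent copy, and
\[
\Gamma(x,x')=\int\frac{\psi_\d(z-x)\psi_\d(z-x')}{\bar\rho(z)}\dd z .
\]

\begin{lemma}\label{l:K} (The averaging operator)
\begin{enumerate}
\item[(a)] $\Lip A^X_\d\le\|\psi'\|_{L^1}\|A\|_\infty/\d$.
\item[(b)] $\cD(g(X),g(X))\lesssim\nu\,(\Lip g)^2$.
\item[(c)] For any other positions $\tilde X$,
\[
\|A^X_\d(\tilde X)-K_{\tilde X}A\|_1\lesssim\d^{-1}\,\E\Big[\big(|A|+\sup_z|\E_zA|\big)|X-\tilde X|\Big].
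\]
\item[(d)] On the space $(0,1)$, if $X,A,B\in\cK$, then $K_XA\in\cK$ and $\cD(A,B)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), differentiate the outer convolution. For (b), bound the variance in \eqref{dir} by $(\Lip g)^2\,\E_z(X-z)^2$, and note that
\[
\int\bar\rho(z)\,\E_z(X-z)^2\dd z=\d^2\int x^2\psi\dd x .
\]
This is finite because $\psi$ has exponential tails.

For (c), let tildes refer to $\tilde X$. The left side is at most $\int\tilde{\bar\rho}\,|\tilde\E_zA-\E_zA|\dd z$, and
\[
\tilde{\bar\rho}(z)\,(\tilde\E_zA-\E_zA)=\E\big[(A-\E_zA)\big(\psi_\d(z-\tilde X)-\psi_\d(z-X)\big)\big].
\]
It remains to integrate in $z$.

Part (d) is the classical monotone likelihood ratio property, see \cite{K}. Two nondecreasing functions have nonnegative covariance under any weight, so $\cD(A,B)\ge0$. Moreover,
\[
\p_z\E_zA=\Cov_z\big(A,(\log\psi_\d)'(z-X)\big)\ge0,
\]
since $(\log\psi_\d)'$ is nonincreasing. Thus $A^X_\d$ is nondecreasing, and so is $K_XA$.
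\end{proof}

The function $L_Xg(X)$ may be as large as $\d/\e$. Nevertheless its cumulative effect is only of order $\sqrt\nu$. This is an analytic form of a bound familiar from the theory of reversible diffusions \cite{LZ}.

\begin{lemma}\label{l:en} (Effect of a Lipschitz source)
Let $X=X(t)$ and $\dot D=L_XD+L_Xg(t,X)+H$, where $g$ is $\kappa$-Lipschitz in $x$. Then
\[
\|D(t)\|_1\le\|D(0)\|_1+C\kappa\sqrt{\nu t}+\int_0^t\|H\|_1\dd\tau .
\]
\end{lemma}

\begin{proof}
Write $D=D_1+D_2$, where $\dot D_1=L_XD_1+L_Xg(X)$ and $D_1(0)=0$. By Lemma~\ref{l:K}(b),
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|D_1\|_2^2=-\cD(D_1,D_1)-\cD(g(X),D_1)\le\tfrac14\cD(g(X),g(X))\lesssim\kappa^2\nu .
\]
The bound on $D_2$ follows from the $L^1$-contraction of $K_X$.
\end{proof}

By a solution of \eqref{kin} we mean the law of the characteristics $(X^\e,V^\e)$, which are random variables on the space $(\R^2,f_0^\e)$. With $U=[u]_\rho$, they solve
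\begin{equation}\label{char}
\ddot x=\e^{-1}\big(u_\d(t,x)-\dot x\big)+\st(t,x)\big(U(t,x)-\dot x\big).
\end{equation}
Both $u_\d$ and $U$ are averages of velocities, so $|V^\e|,|u_\d|,|U|\le R$. By \eqref{reg}, $U$ is bounded in $C^k$ on bounded sets. Solving the equation for $\st$ along the flow of $U$ shows that $\st\ge0$ and that $\st$ obeys the same bounds. All these bounds are independent of $\e$ and $\d$.

For fixed $\e$ and $\d$, Lemma~\ref{l:K}(a),(c) shows that $(X,V)\mapsto K_XV$ is Lipschitz in $L^1$ on the set $|V|\le R$. The dependence of $(U,\st)$ on the trajectories is Lipschitz by \eqref{reg}. Picard iteration therefore gives a unique global solution.

\section{Reduction to an ordered flock}\label{s:order}

When $\d\ge C_\psi R\e$, equation \eqref{char} is subcritical in the sense of threshold theory \cite{TT}. We use this to shadow every agent by a member of a family of trajectories that do not cross. In this section and the next, $u_\d$, $U$ and $\st$ are the fields generated by $f^\e$.

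\begin{proposition}\label{p:order} (Shadowing)
Let $w$ be a Lipschitz function with $|w|\le R$ and $\d\Lip w\le1$, and put
\[
\varrho=\frac\e\d\,\Theta^\e+\int|u_0^\e-w|\dd\rho_0^\e .
\]
There is $X:[0,T]\to\cK$ such that $V=\dot X$ satisfies $|V|\le R$, $V(0)=w(X(0))$, and
\begin{equation}\label{ord}
\dot V=L_XV+\st(X)\big(U(X)-V\big)+E,\qquad\|E(t)\|_1\lesssim\varrho\,\e^{-1}e^{-t/2\e}.
\end{equation}
Moreover, $f^\e(t)$ can be coupled with the law of $(X,V)(t)$ so that the positions differ by $O(\e)$ and the velocities by $O(e^{-t/2\e})$. The constants do not depend on $w$.
\end{proposition}

\begin{proof}
\emph{Step 1: invariant cones.} The difference $\xi$ of two solutions of \eqref{char} with speeds at most $R$ satisfies
\begin{equation}\label{diff}
\e\ddot\xi+(1+\e\sigma)\dot\xi=\alpha\xi,\qquad0\le\sigma(t)\lesssim1,\qquad|\alpha(t)|\le\frac{R\|\psi'\|_{L^1}}\d+C\e .
\end{equation}
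In particular $4\e|\alpha|\le1$. In terms of $\eta=\xi+2\e\dot\xi$, this reads
\[
2\e\dot\xi=\eta-\xi,\qquad2\e\dot\eta=(1+2\e\sigma+4\e\alpha)\xi-(1+2\e\sigma)\eta .
\]
The off-diagonal coefficients are nonnegative. Hence the open quadrants $\{\xi,\eta>0\}$ and $\{\xi,\eta<0\}$ are forward invariant.

\emph{Step 2: the shadows.} Let $x_y(t)$ solve \eqref{char} with datum $(y,w(y))$. Since $\e\Lip w\le\frac18$, Step 1 shows that $y\mapsto x_y(t)$ is strictly increasing.

Fix an agent with datum $(x,v)$, and put $\xi=X^\e-x_y$. For $y=x\mp1$, the pair $(\xi,\eta)$ starts in the positive and in the negative quadrant, respectively. So there is a unique $y=y(x,v)$ for which $\xi(T)=0$, and it is a measurable function of $(x,v)$. For this $y$ the pair never enters either quadrant, that is, $\xi\eta\le0$ on $[0,T]$. It follows that $\frac{\mathrm d}{\mathrm dt}\xi^2\le-\xi^2/\e$. It also follows that
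\[
|\xi(0)|\le2\e|v-w(y)|\le2\e h+\tfrac14|\xi(0)|,\qquad h:=|v-w(x)|.
\]
Inserting these bounds in \eqref{diff} and solving for $\dot\xi$, we obtain
\begin{equation}\label{shadow}
|\xi|\le4\e h\,e^{-t/2\e},\qquad\big|\dot\xi-e^{-t/\e}(v-w(x))\big|\lesssim\frac\e\d\,h\,e^{-t/2\e}.
\end{equation}
Set $X=x_{y(x,v)}$ and $V=\dot X$. Then \eqref{shadow} gives the coupling.

\emph{Step 3: the error.} The equation in \eqref{ord} holds with
\[
\e E=u_\d(X)-K_XV=\big(u_\d(X)-K_XV^\e\big)+K_X\dot\xi .
\]
Note that $\frac\e\d\,\E h\le\varrho$. By Lemma~\ref{l:K}(c) and \eqref{shadow}, the first term is $O(\varrho e^{-t/2\e})$ in $L^1$.

For the second term, write $v-w(x)=\theta+(u_0^\e-w)(x)$, where $\theta=v-u_0^\e(x)$. The variable $\theta$ has zero conditional mean given $x$, so its averages $\E_z\theta$ with respect to the initial positions vanish. Since $|X(t)-x|\lesssim t+\e$, Lemma~\ref{l:K}(c) gives
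\[
\|K_X\theta\|_1\lesssim\frac{t+\e}\d\,\Theta^\e .
\]
Together with \eqref{shadow} and the $L^1$-contraction, this yields $\|K_X\dot\xi\|_1\lesssim\varrho e^{-t/2\e}$.

Finally, $X$, $V$ and $E$ are functions of $y$ alone. Replacing $y$ by its quantile function moves them to the space $(0,1)$ and makes $X(t)$ nondecreasing.
\end{proof}

\section{The approximate variational inequality}\label{s:vi}

Fix $\ell\ge R+1+RT$ and let $J_t=\{|x|\le\ell+R(T-t)\}$. These intervals contain the flock, and backward characteristics of $U$ do not leave them.

\begin{definition}
A quadruple $(X,Y,S,U)$ is an \emph{approximate solution with defect $\gamma$} if the following hold. We have $X(t)\in\cK$, $|X|\le\ell$, $|\dot X|\le R$, $|U|\le R$, and $Y(0)$ is bounded. The field $U$ is bounded in $C^k$ on bounded sets. The equations \eqref{YS} hold with $S(0)=S_0$. Finally, there is $g(t)\ge0$ with $\int_0^Tg\dd t\le\gamma$ such that for a.e.\ $t$
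\begin{align}
(\dot X-Y+S(X),\,X-W)&\le g(t)(1+\|W\|_\infty)&&\text{for all bounded }W\in\cK,\label{avi}\\
|U(x)-(\Phi_\rho(x,X),\dot X)|&\le g(t)&&\text{for }x\in J_0,\quad\rho=X_\#\mathrm dm .\label{aU}
\end{align}
\end{definition}

An entropy solution has defect zero. Now let $X$ be the flock of Proposition~\ref{p:order}. Define $Y$ and $S$ by \eqref{YS}, with $Y(0)=w(X(0))+S_0(X(0))$. Then $\p_xS$ is the kinetic strength $\st$.

\begin{proposition}\label{p:vi} (Defect of the ordered flock)
The quadruple $(X,Y,S,U)$ is an approximate solution, and
\begin{equation}\label{aen}
\int_0^T(V-Y+S(X),V)\dd t\le\gamma .
\end{equation}
For the defect one may take either of the following values:
\begin{align}
\gamma&=C_w\,(\sqrt\nu+\varrho),\label{gA}\\
\gamma&=C\varrho+C(1+\Lip w)(t_1+\sqrt\nu)+C_{t_1}\sqrt\nu,\qquad0<t_1<T .\label{gB}
\end{align}
Here $C_w$ depends on $w$ only through $\Lip w$, while $C$ and $C_{t_1}$ do not depend on $w$.
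\end{proposition}

\begin{proof}
The coupling in Proposition~\ref{p:order} and \eqref{reg} give \eqref{aU} with a right side $C(\e+e^{-t/2\e})$. Its time integral is $O(\sqrt\nu)$. It remains to prove \eqref{avi} and \eqref{aen}.

Write $L=L_X$, $G=(1-\vartheta)\st U$, and $P=V+S(X)$. By \eqref{ord} and \eqref{YS},
\[
\dot P=LV+G(X)+E,\qquad\dot Y=G(X),\qquad P(0)=Y(0).
\]

\emph{Step 1: splitting of the velocity.} Choose $\Lambda\ge1$ with $\Lambda\ge\sup\st+2\Lip G$ on $[0,T]\times J_0$. Put
\[
c(t)=e^{\Lambda t},\qquad a(t)=t_0+\int_0^tc\dd\tau .
\]
For \eqref{gA} we take $t_0=(1+\Lip w+\|\st_0\|_\infty)^{-1}$ and $t_1=0$. For \eqref{gB} we take $t_0=0$. In both cases $a\le2c$ and $a(t_1)>0$.

Define $B$ by the linear equation
\[
\dot B=LB+\big[\Lambda cX-cS(X)-aG(X)\big],\qquad B(0)=X(0)-t_0P(0).
\]
By the choice of $\Lambda$ and $t_0$, the bracket and the initial value belong to $\cK$. Write the equation in Duhamel form with the factor $e^{-t/\e}$ and iterate. Lemma~\ref{l:K}(d) then gives
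\[
B(t)\in\cK .
\]
The maximum principle and the energy identity give
\begin{equation}\label{Bb}
\|B\|_\infty\lesssim1,\qquad\int_0^T\cD(B,B)\dd t\lesssim1 .
\end{equation}

Let $Z=cX-aP-B$, so that
\begin{equation}\label{split}
aV=\big(cX-aS(X)\big)-B-Z .
\end{equation}
Then $Z(0)=0$ and $\|Z\|_\infty\lesssim1$. Using $\dot a=c$ and then \eqref{split}, we compute
\begin{equation}\label{Zeq}
\dot Z=-aLV-LB-aE=LZ-L\big(cX-aS(X)\big)-aE .
\end{equation}
Lemma~\ref{l:en} and \eqref{ord} give $\|Z\|_1\lesssim\sqrt\nu+(t_0+\e)\varrho$. Hence
\begin{equation}\label{Zb}
\sup_{t\le T}\|Z\|_1\lesssim z:=\sqrt\nu+t_0\varrho .
\end{equation}

\emph{Step 2: the collision term.} By the first equality in \eqref{Zeq}, we have $\dot P-\dot Y=-(LB+\dot Z)/a$. Thus for $t\ge t_1$
\begin{equation}\label{PN}
P-Y=N+r,\qquad N(t)=-\int_{t_1}^t\frac{LB}a\dd\tau,\qquad r(t)=(P-Y)(t_1)-\int_{t_1}^t\frac{\dot Z}a\dd\tau .
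\end{equation}
Let $C_*$ denote constants that also depend on a lower bound for $a(t_1)$. Integrating by parts in the last integral, we find
\begin{equation}\label{rb}
\|r\|_1\le\|(P-Y)(t_1)\|_1+C_*z,\qquad\|N\|_\infty\le C_* .
\end{equation}
Since $B\in\cK$, Lemma~\ref{l:K}(d) shows that
\begin{equation}\label{dual}
(\dot N,W)=\cD(B,W)/a\ge0,\qquad(N,W)\ge0\qquad\text{for all }W\in\cK .
\end{equation}

\emph{Step 3: complementarity.} We claim that
\begin{equation}\label{compl}
(N(t),X(t))\le C_*z,\qquad t_1\le t\le T .
\end{equation}
Put $\zeta(t)=\int_{t_1}^tZ/a^2\dd\tau$ and $\hat X=X/a+\zeta$. By \eqref{split},
\[
\frac{\mathrm d}{\mathrm dt}\hat X=-\frac{B+aS(X)}{a^2}.
\]
Both $B$ and $S(X)$ belong to $\cK$, because $\st\ge0$. Therefore
\begin{equation}\label{nosplit}
\hat X(\tau)-\hat X(t)\in\cK\qquad\text{for }t_1\le\tau\le t .
\end{equation}
This expresses that agents which have met do not separate. By \eqref{dual} and \eqref{nosplit},
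\begin{align*}
(N(t),\hat X(t))&=\int_{t_1}^t(\dot N(\tau),\hat X(t))\dd\tau\le\int_{t_1}^t(\dot N(\tau),\hat X(\tau))\dd\tau\\
&=\int_{t_1}^t\frac{\cD(B,X)}{a^2}\dd\tau+(N(t),\zeta(t))-\int_{t_1}^t\frac{(N,Z)}{a^2}\dd\tau .
\end{align*}
The term $(N(t),\zeta(t))$ appears on both sides and cancels. The first integral is at most $C_*\sqrt\nu$ by the Cauchy-Schwarz inequality, \eqref{Bb} and Lemma~\ref{l:K}(b). The last one is at most $C_*z$ in absolute value by \eqref{Zb} and \eqref{rb}. This proves \eqref{compl}.

\emph{Step 4: conclusion.} For $t\ge t_1$ and bounded $W\in\cK$, \eqref{PN}, \eqref{dual} and \eqref{compl} give
\[
(P-Y,X-W)\le C_*z+C\|r\|_1(1+\|W\|_\infty).
\]
They also give
\[
\int_{t_1}^T(N,V)\dd t=(N(T),X(T))-\int_{t_1}^T(\dot N,X)\dd t\le C_*z .
\]
On $[0,t_1]$ we simply use $\|P-Y\|_\infty\lesssim1$. Hence \eqref{avi} and \eqref{aen} hold with
\[
\gamma=C_*z+Ct_1+C\|(P-Y)(t_1)\|_1 .
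\]
For $t_1=0$ this is \eqref{gA}.

For \eqref{gB} we have $z=\sqrt\nu$. The function $D=V-w(X)$ vanishes initially and satisfies
\[
\dot D=LD+Lw(X)+E+O(1+\Lip w).
\]
By Lemma~\ref{l:en}, $\|D(t_1)\|_1\lesssim\varrho+(1+\Lip w)(t_1+\sqrt\nu)$. The same bound follows for $\|(P-Y)(t_1)\|_1$, since $X$, $Y$ and $S$ are Lipschitz in time.
\end{proof}

\section{Monokinetic limit}\label{s:limit}

\begin{lemma}\label{l:stab} (Stability)
For two approximate solutions with defects $\gamma$ and $\tilde\gamma$, put
\[
\Delta(t)=\|X-\tilde X\|_2^2+\|Y-\tilde Y\|_2^2+\|S-\tilde S\|_{L^\infty(J_t)}^2 .
\]
Then $\sup_{t\le T}\Delta(t)\le C(\Delta(0)+\gamma+\tilde\gamma)$, where $C$ depends only on the bounds in the definition and on the model.
\end{lemma}

\begin{proof}
If $\|\varphi\|_\infty\le1$ and $\Lip\varphi\le1$, then $X\pm\varphi(X)\in\cK$. So \eqref{avi} implies
\begin{equation}\label{cond}
|(\dot X-Y+S(X),\varphi(X))|\lesssim g(t).
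\end{equation}
With \eqref{aU}, this gives
\begin{equation}\label{Uform}
U(x)=\big(\Phi_\rho(x,X),\,Y-S(X)\big)+O(g(t)).
\end{equation}
Hence, by \eqref{reg},
\[
\|U-\tilde U\|_{L^\infty(J_t)}\lesssim\sqrt\Delta+g+\tilde g .
\]

Now use \eqref{avi} for $X$ with $W=\tilde X$, and for $\tilde X$ with $W=X$. Adding the two, we get
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|X-\tilde X\|_2^2\le\big(Y-\tilde Y-S(X)+\tilde S(\tilde X),\,X-\tilde X\big)+C(g+\tilde g)\lesssim\Delta+g+\tilde g .
\]
If $\vartheta=0$, then $S=\tilde S$ and $\|\dot Y-\dot{\tilde Y}\|_2\lesssim\sqrt\Delta+g+\tilde g$. If $\vartheta=1$, then $Y-\tilde Y$ is constant in time and
\[
(\p_t+\tilde U\p_x)(S-\tilde S)=-\st\,(U-\tilde U),
\]
which we integrate along the flow of $\tilde U$. Since $\Delta$ is bounded, in both cases
\[
\Delta(t)\le\Delta(0)+C\int_0^t(\Delta+g+\tilde g)\dd\tau .
\]
We conclude by Gr\"onwall's lemma.
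\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:macro} and \ref{t:main}]
\emph{Step 1: approximate solutions with vanishing defect.} Consider any family satisfying \eqref{data} and \eqref{window}. Choose Lipschitz functions $w_k$ with $|w_k|\le R$ and $w_k\to u_0$ in $L^2(\rho_0)$. Choose $t_{1,k}>0$ with $(1+\Lip w_k)t_{1,k}\to0$.

Apply Propositions~\ref{p:order} and \ref{p:vi} with $w_k$ and $t_{1,k}$, where $k=k(\e)\to\infty$ sufficiently slowly. We obtain approximate solutions $(X_\e,Y_\e,S_\e,U_\e)$. By \eqref{data}, \eqref{window} and \eqref{gB}, their defects $\gamma_\e$ tend to zero. Also $\|X_\e(0)-X_0\|_2\le W_2(\rho_0^\e,\rho_0)+C\e$, so in $L^2$
\[
X_\e(0)\to X_0,\qquad Y_\e(0)\to u_0(X_0)+S_0(X_0).
\]

\emph{Step 2: existence and uniqueness.} By Lemma~\ref{l:stab}, $(X_\e,Y_\e,S_\e)$ converges uniformly in time to a limit $(X,Y,S)$. Then $V_\e=\dot X_\e\rightharpoonup\dot X$ weakly in $L^2((0,T)\times(0,1))$, and $U_\e$ converges in $L^1(0,T;C(J_0))$ by \eqref{Uform}. Since $\ell$ is arbitrary and $S_\e$ is bounded in $C^k_{\mathrm{loc}}$, interpolation gives $\st^\e\to\st$ in $C([0,T];C^k_{\mathrm{loc}})$.

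We can now pass to the limit in \eqref{YS} and \eqref{aU}, and in \eqref{avi} tested against nonnegative functions of time. As $\cK$ is separable, $(X,Y,S)$ is an entropy solution. An admissible family always exists: take $f_0^\e=\rho_0\otimes\d_{v=u_0}$ and $\d=\e^{3/4}$. Uniqueness follows from Lemma~\ref{l:stab}, and it makes the solution global. The coupling in Proposition~\ref{p:order} gives $\sup_tW_2(\rho^\e,\rho)\to0$.

\emph{Step 3: properties of the limit.} For a.e.\ pair $m,m'$, the function $t\mapsto X(t,m)-X(t,m')$ is Lipschitz, so its derivative vanishes a.e.\ on its zero set. By Fubini's theorem, for a.e.\ $t$ the function $\dot X$ is constant on each interval where $X$ is constant. Thus $\dot X=u(t,X)$. From \eqref{cond} with $g=0$ and a density argument,
\begin{equation}\label{ce}
(Y-S(X),\varphi(X))=(\dot X,\varphi(X))=\int\varphi u\dd\rho\qquad\text{for all bounded Borel }\varphi .
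\end{equation}

The continuity equation holds by construction. For smooth $\varphi$, differentiate the left side of \eqref{ce}. We have $\dot Y-(\p_tS)(X)=(\st U)(X)$. Applying \eqref{ce} to the function $\varphi'u$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi u\dd\rho=\int\varphi\,\st(U-u)\dd\rho+\int\varphi'u^2\dd\rho .
\]
This is the momentum equation.

Next, pass to the limit in \eqref{nosplit}, using \eqref{Zb} with $t_0=0$. We get $X(\tau)/a(\tau)-X(t)/a(t)\in\cK$ for $0<\tau<t$. Hence $cX-a\dot X\in\cK$ for a.e.\ $t$. Since $c/a\le\Lambda+1/t$, this is \eqref{ol}. The flow of a classical solution preserves order and satisfies $\dot X+S(X)=Y$, so it is the entropy solution. This proves Theorem~\ref{t:macro}.

\emph{Step 4: convergence of the velocities.} By \eqref{aen}, the convergences of Step 2, and \eqref{ce} with $\varphi=u$,
\[
\limsup_{\e\to0}\int_0^T\|V_\e\|_2^2\dd t\le\int_0^T(Y-S(X),\dot X)\dd t=\int_0^T\|\dot X\|_2^2\dd t .
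\]
So the weak convergence $V_\e\rightharpoonup\dot X$ is strong. With the coupling in Proposition~\ref{p:order}, this gives $\int_0^TW_2^2(f^\e,\rho\otimes\d_{v=u})\dd t\to0$.

\emph{Step 5: the rate.} If $u_0$ is Lipschitz, we take $w=u_0$ and use \eqref{gA}. We compare with the entropy solution by Lemma~\ref{l:stab}. Here $\Delta(0)\le C(W_2^2(\rho_0^\e,\rho_0)+\e^2)$, and \eqref{rate} follows. If one of the smallness assumptions on $\e$, $\nu$ or $\d\Lip u_0$ fails, then $\sqrt\nu$ is bounded below and \eqref{rate} is trivial.
\end{proof}

\section{Failure outside the window}\label{s:sharp}

In this section $\st\equiv0$, so the characteristics solve $\dot X=V$, $\dot V=L_XV$. Let
\[
\omega(r)=\int\min\{\psi(z),\psi(z-r)\}\dd z .
\]
This function decays exponentially. For a flock of atoms with masses $m_i$, we have
\begin{equation}\label{atoms}
\dot v_i=\frac1\e\sum_jm_j\Gamma(x_i,x_j)(v_j-v_i),\qquad\Gamma(x_i,x_j)\le\frac{\omega((x_i-x_j)/\d)}{\min\{m_i,m_j\}}.
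\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(i) Take two atoms of mass $\frac12$ at $x=\mp1$, with velocities $\pm R$. The entropy solution merges them at the origin at time $1/R$. Indeed, afterwards $X=\dot X=0$ and $Y$ is nonincreasing with mean zero, so \eqref{vi} holds.

In the kinetic system, $\xi=x_2-x_1$ satisfies $\ddot\xi=-\e^{-1}\Gamma\dot\xi$. So $\dot\xi$ keeps its sign. By \eqref{atoms}, its total change is at most $2(\d/\e)\|\omega\|_{L^1}$. If $c_\psi=(2\|\omega\|_{L^1})^{-1}$, then $\dot\xi\le-R$ for all time. The atoms cross, and $W_2(\rho^\e(3),\rho(3))\ge\frac12$.

(ii) Fix an atomic datum with distinct positions and distinct velocities. As long as the velocities remain distinct, each $x_i-x_j$ is monotone in time. Integrating \eqref{atoms} gives
\[
|v_i(t)-v_i(0)|\le C\d/\e,
\]
where $C$ depends only on the masses and on $\psi$. For small $\d/\e$ the velocities therefore remain distinct for all time, and the atoms converge to free flight. Such data are weakly dense, and free transport is weakly continuous. A diagonal argument finishes the proof.

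(iii) We label the agents by $m\in(0,1)$, so that $X(0)=V(0)=m$. The entropy solution is $X^*=(1+t)m$. By Lemma~\ref{l:K}(d), the Picard iteration in Duhamel form preserves the property $V(t)\in\cK$. So $V\in\cK$ and $X-m\in\cK$. In particular $\bar\rho\le1$, and
\[
\Gamma(x,x')\ge(\psi_\d*\psi_\d)(x-x').
\]

Suppose that $\rho^\e(3)\to\rho(3)$. Then $X(3,m)\to4m$ for every $m\in(0,1)$. Hence for small $\e$ there is $m_0\in[\frac14,\frac34]$ with
\[
X(3,m_0+\d)-X(3,m_0-\d)\ge5\d .
\]
Consider the momentum transferred across $m_0$. By \eqref{dir}, it equals
\[
I(t)=\big(V(0)-V(t),\mathbf 1_{(m_0,1)}\big)=\frac1\e\int_0^t\iint_{m<m_0<m'}\Gamma\,\dot q\dd m\dd m'\dd\tau,\qquad q=X(m')-X(m).
\]
The integrand is nonnegative. Keep only the pairs with $m\in(m_0-2\d,m_0-\d)$ and $m'\in(m_0+\d,m_0+2\d)$. For these pairs $q(0)\le4\d$ and $q(3)\ge5\d$. Thus for $t\ge3$
\[
I(t)\ge\frac{\d^2}\e\int_4^5\psi*\psi\dd r\ge c\,\nu_0,\qquad c>0 .
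\]
Since $X^*(4)-X(4)=\int_0^4(V(0)-V)\dd t$, we conclude that
\[
W_1(\rho^\e(4),\rho(4))=\|X^*(4)-X(4)\|_1\ge\int_0^4I(t)\dd t\ge c\,\nu_0 .
\]
So $\rho^\e$ cannot converge to $\rho$ at both times $t=3$ and $t=4$.
\end{proof}

The corollary follows. Sufficiency is Theorem~\ref{t:main}. For necessity, pass to a subsequence and apply part (i) with $R$ large, or part (iii).

\begin{remark}\label{r:multi}
In dimension $n\ge2$, the conclusion of part (ii) holds for every scaling $\d\lesssim\sqrt\e$. Indeed, finitely many agents in generic free flight never meet. By \eqref{atoms}, the local force on them is then $O(\e^{-1}e^{-c/\d})$, which tends to zero. So well-prepared data can produce multi-valued limits, and Theorem~\ref{t:main} has no analogue there for general data.
\end{remark}

\end{document}
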